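\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\QW}{\mathcal{Q}W}
\newcommand{\QsW}{\mathcal{Q}^*W}
\newcommand{\oF}{\overline F}
\newcommand{\ob}{\overline b}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{\textsc{A short proof of the membrane limit\\ for heterogeneous thin films}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent\textbf{Abstract.} Babadjian and Francfort identified the $\Gamma$-limit of a thin hyperelastic film whose energy density is merely measurable in all three space variables, both with and without a Cosserat vector. We prove their two theorems directly, under the original hypotheses. The proof needs no equi-integrability theorem, no abstract integral representation and no earlier result on dimension reduction. It rests on a Lipschitz truncation at a bounded level, which the maximal function over boxes makes independent of the thickness.
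\end{small}

\section{Introduction}

This note gives a short derivation of the membrane energy of a heterogeneous film from three-dimensional nonlinear elasticity.

The homogeneous case is due to Le Dret and Raoult \cite{LR}. Braides, Fonseca and Francfort \cite{BFF} allowed the material to vary across the thickness. Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM} treated loads that produce a bending moment, for which the limit also depends on a Cosserat vector. Babadjian and Francfort \cite[Theorems 2.3 and 3.4]{BF} extended both models to arbitrary Carath\'eodory densities. Their results are Theorems \ref{t:classical} and \ref{t:cosserat} below.

The difficulty is to freeze the in-plane variable in the density while the gradients may concentrate. In \cite{BF} this is done with the equi-integrability theorem of Bocea and Fonseca \cite{BoF}, the Scorza-Dragoni theorem and a continuous extension of the density. The frozen problem is then handed over to \cite{BFF,BFM}. That proof also uses compactness and integral representation of $\Gamma$-limits, lemmas for matching boundary values, and the relaxation theorem of \cite{AF}. The same scheme is followed in \cite{BB} for films with a microstructure. Braides and Zeppieri \cite{BZ} shortened one of its ingredients by deducing the theorem of \cite{BoF} from the decomposition lemma of \cite{FMP}.

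None of these results is used here. On a small square we replace a given sequence by a Lipschitz one, at a level between $1$ and a fixed number $\Lambda$. The cost in energy is of order $1/\log\Lambda$, whatever the thickness and the size of the square. Since $\Lambda$ is fixed \emph{before} the square shrinks, the density is only evaluated on a bounded set of matrices, where Lebesgue's differentiation theorem freezes it. The truncated maps vanish on the lateral boundary, so they can be inserted directly in the cell formula. The upper bound comes from the same Lebesgue points and a Vitali covering.

The devices themselves are classical, and our contribution is the shortcut obtained by combining them. Lipschitz truncation goes back to Liu \cite{Liu} and Acerbi and Fusco \cite{AF}. For the choice of a good level and the preservation of boundary values see \cite{DMS}, and for a truncation on thin shells with uniform constants see \cite{CY}. Inequality \eqref{pointwise} is a variant of the one in \cite{BH}, written with the maximal function over boxes of \cite{JMZ}. This choice is what spares us any reflection or extension across the thickness. The lower bound follows the blow-up method of Fonseca and M\"uller \cite{FM}, and Step 2 in Proposition \ref{p:corrector} is the usual construction of relaxation theory \cite{Dac}.

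Let $\omega\subset\R^2$ be bounded and open, and put $I:=(-1,1)$ and $\Omega:=\omega\times I$. Points of $\Omega$ are written $x=(x_\alpha,x_3)$. Let $W:\Omega\times\M^{3\times3}\to\R$ be a Carath\'eodory function with
\begin{equation}\label{growth}
\beta'|F|^p\le W(x;F)\le\beta(1+|F|^p),\qquad 0<\beta'\le\beta,\quad 1<p<\infty,
\end{equation}
for a.e.\ $x$ and all $F$. After a change on a null set of points $x$, we may assume that $W$ is Borel, and that \eqref{growth} and continuity in $F$ hold for every $x$. By Fubini's theorem, this alters the cell formulas below only on a null subset of $\omega$. Set
\[
D^\e v:=\Big(D_\alpha v\,\Big|\,\frac1\e D_3v\Big),\qquad
b_\e[v]:=\frac1{2\e}\int_I D_3v\,dx_3 .
\]
For an open set $A\subset\omega$, the rescaled energy of the film $A\times(-\e,\e)$ is
\[
J_\e(v;A):=\int_{A\times I}W(x;D^\e v)\,dx\qquad\text{if }v\in W^{1,p}(A\times I;\R^3),
\]
and $J_\e(v;A):=+\infty$ otherwise. Opposite tractions on the two faces of the film do work against $b_\e[v]$, whose weak limit is the averaged Cosserat vector.

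Section 2 contains the truncation lemma. Section 3 establishes the model with a Cosserat vector. Section 4 deduces the classical model by minimizing over that vector.

We write $|E|$ for Lebesgue measure, $\fint$ for an average, $p':=p/(p-1)$, and $B_R$ for the closed ball of radius $R$ in $\M^{3\times3}$. Squares and cubes have sides parallel to the axes, $Q':=(0,1)^2$, and $Q_r(y)$ is the open square of center $y$ and side $r$. Functions on $A$ are identified with functions on $A\times I$ that do not depend on $x_3$. Besides basic properties of Sobolev functions and the Riemann--Lebesgue lemma, we use the following textbook facts.

\begin{itemize}
\item[(a)] The uncentered Hardy--Littlewood maximal operator is bounded on $L^p(\R)$ \cite{St}. A real Lipschitz function on a subset of a metric space extends to the whole space with the same constant (McShane).

\item[(b)] If a.e.\ point of a bounded open set $U$ is the center of arbitrarily small cubes of a given family, then finitely many of them, with disjoint closures contained in $U$, cover $U$ up to a set of arbitrarily small measure (Vitali). If $\mu$ is a finite nonnegative Radon measure on $A$, then $m(y):=\lim_{r\to0}r^{-2}\mu(\overline{Q_r(y)})$ exists a.e.\ and $\int_Am\le\mu(A)$. See \cite{EG}.

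\item[(c)] If $X$ is a separable Banach space and $h\in L^1(U;X)$, then a.e.\ point is a Lebesgue point of $h$. (Apply the scalar theorem to $\|h-a\|_X$ for $a$ in a countable dense set.) A Carath\'eodory function defines a measurable map with values in $C(B_R)$, and we take $X=C(B_R)$ or $X=L^1(I;C(B_R))$.

\item[(d)] The envelope
\[
\QW(x;F):=\inf_{\phi\in W_0^{1,p}((0,1)^3;\R^3)}\int_{(0,1)^3}W(x;F+D\phi(\zeta))\,d\zeta
\]
is quasiconvex, hence separately convex, in $F$. Therefore
\begin{equation}\label{plip}
|\QW(x;F)-\QW(x;G)|\le C(1+|F|+|G|)^{p-1}|F-G|
\end{equation}
with $C=C(\beta,p)$; see \cite[Theorems 6.9 and 5.3, Proposition 2.32]{Dac}. The infimum may be restricted to a countable dense set of maps $\phi\in C_c^\infty$, so $\QW$ is Borel. By Jensen's inequality, $\beta'|F|^p\le\QW\le W$.
\end{itemize}

\section{Lipschitz truncation of scaled gradients}

\begin{lem}\label{l:trunc}
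Let $Q$ be an open square, $P:=Q\times I$, $\e>0$, $\Lambda>1$ and $w\in W^{1,p}(P;\R^3)$. There exist $\lambda\in[1,\Lambda]$ and a Lipschitz map $v:\overline P\to\R^3$ such that $v=0$ on $\partial Q\times I$, $|D^\e v|\le4\lambda$ a.e., and
\begin{equation}\label{trunc}
\lambda^p|\{v\ne w\}|\le\frac{C_p}{\log\Lambda}\int_P|D^\e w|^p\,dx
+\Lambda^p\big|\{x\in P:|w(x)|>\dist(x_\alpha,\partial Q)\}\big| ,
\end{equation}
where $C_p$ depends only on $p$.
\end{lem}

\begin{proof}
By a box we mean a product of three open intervals. Let $Mh(x)$ be the supremum of $\fint_T|h|$ over the boxes $T$ with $x\in T\subset P$. By Fubini's theorem, $M$ is dominated by the composition of the three one-dimensional maximal operators. It is thus bounded on $L^p(P)$, with a constant depending only on $p$.

Put $g:=M|D^\e w|$ and $|x|_\e:=|(x_\alpha,\e x_3)|$. We claim that there is a null set $Z$ such that
\begin{equation}\label{pointwise}
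|w(x)-w(x')|\le|x-x'|_\e\,\big(g(x)+g(x')\big)\qquad\text{for }x,x'\in P\setminus Z .
\end{equation}
Suppose first that $w$ is smooth, and let $T\subset P$ be a box containing $x$ and $x'$. Note that $|Dw\,\zeta|\le|D^\e w|\,|\zeta|_\e$ for $\zeta\in\R^3$. Integrating along the segments issuing from $x$, we get
\[
\Big|w(x)-\fint_Tw\Big|\le(\diam_\e T)\int_0^1\Big(\fint_{x+t(T-x)}|D^\e w|\Big)dt\le(\diam_\e T)\,g(x),
\]
because $x+t(T-x)$ is again a box containing $x$. Add the same bound at $x'$, and let $T$ shrink to the possibly degenerate box with opposite corners $x,x'$. Its diameter for $|\cdot|_\e$ is $|x-x'|_\e$, and \eqref{pointwise} follows. In general, take smooth maps $w_k\to w$ in $W^{1,p}(P;\R^3)$. Since $M$ is sublinear, $M|D^\e w_k|\to g$ in $L^p$, and we pass to the limit a.e.\ along a subsequence.

Next,
\[
\int_1^\Lambda\lambda^p|\{g>\lambda\}|\,\frac{d\lambda}{\lambda}\le\frac1p\int_Pg^p\,dx\le C_p\int_P|D^\e w|^p\,dx .
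\]
Hence, for some $\lambda\in[1,\Lambda]$, the quantity $\lambda^p|\{g>\lambda\}|$ is at most the first term on the right of \eqref{trunc}. Let
\[
G:=\{x\in P\setminus Z:\ g(x)\le\lambda,\ |w(x)|\le\dist(x_\alpha,\partial Q)\}.
\]
By \eqref{pointwise}, the map equal to $w$ on $G$ and to $0$ on $\partial Q\times I$ is $2\lambda$-Lipschitz for $|\cdot|_\e$. Extend each component with the same constant. The resulting map $v$ satisfies $|D^\e v|\le2\sqrt3\,\lambda$ and $\{v\ne w\}\subset P\setminus G$.
\end{proof}

\section{The membrane model with a Cosserat vector}

For $(u,\ob)\in L^p(\Omega;\R^3)\times L^p(\omega;\R^3)$ and $A\subset\omega$ open, set
\[
\mathcal J_\e(u,\ob;A):=
\begin{cases}
J_\e(u;A)&\text{if }u\in W^{1,p}(A\times I;\R^3)\text{ and }b_\e[u]=\ob\text{ in }A,\\
+\infty&\text{otherwise.}
\end{cases}
\]
Let $W^{1,p}_\#$ be the space of maps in $W^{1,p}(Q'\times I;\R^3)$ that are $Q'$-periodic in $x_\alpha$. For $y\in\omega$, $\oF\in\M^{3\times2}$ and $z\in\R^3$, define
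\begin{multline}\label{cell}
\QsW(y;\oF|z):=\inf\Big\{\fint_{Q'\times I}\QW(y,x_3;\oF+D_\alpha\varphi\,|\,LD_3\varphi)\,dx:\\
L>0,\ \varphi\in W^{1,p}_\#,\ L\fint_{Q'\times I}D_3\varphi\,dx=z\Big\}.
\end{multline}

Let $Q=a+rQ'$ be a square, and let $v\in W^{1,p}(Q\times I;\R^3)$ vanish on $\partial Q\times I$. Testing \eqref{cell} with $\varphi(x)=r^{-1}v(a+rx_\alpha,x_3)$ and $L=r/\e$, and using $W\ge\QW$, we obtain
\begin{equation}\label{test}
\fint_{Q\times I}W\big(y,x_3;(\oF|0)+D^\e v\big)\,dx\ \ge\ \QsW\Big(y;\oF\,\Big|\fint_Qb_\e[v]\,dx_\alpha\Big).
\end{equation}

We record two properties of the cell formula. The second is an approximate converse of \eqref{test}.

\begin{prop}\label{p:density}
The function $\QsW(y;\xi)$ is Borel in $y$, locally Lipschitz in $\xi=(\oF|z)$, and satisfies $\beta'|\xi|^p\le\QsW(y;\xi)\le\beta(1+|\xi|^p)$.
\end{prop}

\begin{proof}
Subtracting $zx_3/L$ from $\varphi$ in \eqref{cell} gives
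\[
\QsW(y;\xi)=\inf_{H\in\mathcal H}\fint_{Q'\times I}\QW(y,x_3;\xi+H(x))\,dx .
\]
Here $\mathcal H\subset L^p(Q'\times I;\M^{3\times3})$ is a set of fields with mean zero, which contains $0$ and does not depend on $(y,\xi)$. The two bounds follow from Jensen's inequality and the choice $H=0$. By coercivity, only fields with $\|H\|_{L^p}\le C(1+|\xi|)$ matter, so \eqref{plip} and H\"older's inequality give the Lipschitz property. Restricting $H$ to a countable dense subset of $\mathcal H$ gives measurability.
\end{proof}

\begin{prop}\label{p:corrector}
Given $y,\oF,z$ and $\delta>0$, there is $R>0$ with the following property. For every square $Q$ there are Lipschitz maps $v_\e$ on $Q\times I$, vanishing on $\partial Q\times I$, such that $|v_\e|\le R\e$, $|D^\e v_\e|\le R$, $b_\e[v_\e]\rightharpoonup z$ in $L^p(Q;\R^3)$, and
\[
\lim_{\e\to0}\fint_{Q\times I}W\big(y,x_3;(\oF|0)+D^\e v_\e\big)\,dx\le\QsW(y;\oF|z)+3\delta .
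\]
\end{prop}

\begin{proof}
\textit{Step 1.} Choose $(L,\varphi)$ in \eqref{cell} with energy less than $\QsW(y;\oF|z)+\delta$. By \eqref{plip} we may take $\varphi$ smooth: reflect across $x_3=\pm1$, mollify, and restore the constraint by adding a small linear function of $x_3$. Put $\psi(x):=L\varphi(x_\alpha/L,x_3)$, $U:=(0,L)^2\times I$, and
\[
h(x;F):=W\big(y,x_3;(\oF|0)+D\psi(x)+F\big),\qquad q(x):=\QW\big(y,x_3;(\oF|0)+D\psi(x)\big).
\]
Then $\fint_UD_3\psi=z$ and $\fint_Uq<\QsW(y;\oF|z)+\delta$.

\textit{Step 2.} We pass from $\QW$ to $W$. Almost every $x\in U$ is a Lebesgue point of $q$ and of $x\mapsto h(x;\cdot)\in C(B_k)$ for all $k\in\mathbb N$. At such a point, choose $\phi\in C_c^\infty((0,1)^3;\R^3)$ with $\int h(x;D\phi(\zeta))\,d\zeta<q(x)+\delta$. For a cube $K=a+s(0,1)^3$ centered at $x$, put $\phi_K(\zeta):=s\phi((\zeta-a)/s)$. As $D\phi_K$ is bounded independently of $s$, all small such cubes satisfy
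\[
\int_Kh(\zeta;D\phi_K(\zeta))\,d\zeta\le\int_K(q+\delta)\,d\zeta .
\]
By Vitali's theorem, select finitely many disjoint cubes of this kind in $U$, so that the integral of the bounded function $h(\cdot\,;0)$ over the rest of $U$ is at most $\delta|U|$. Add the corresponding maps $\phi_K$ to $\psi$, and repeat them periodically. We obtain a smooth map $\Psi$ on $\R^2\times\overline I$, $L$-periodic in $x_1$ and $x_2$, with
\[
\fint_UD_3\Psi\,dx=z,\qquad\fint_UW\big(y,x_3;(\oF|0)+D\Psi\big)\,dx\le\QsW(y;\oF|z)+3\delta .
\]

\textit{Step 3.} Set $R:=1+\|\Psi\|_\infty+\|D\Psi\|_\infty$ and
\[
v_\e(x):=\min\{\e,\dist(x_\alpha,\partial Q)\}\ \Psi(x_\alpha/\e,x_3).
\]
The bounds on $v_\e$ and $D^\e v_\e$ are immediate. Outside a boundary layer of measure $O(\e)$ we have $D^\e v_\e(x)=D\Psi(x_\alpha/\e,x_3)$. Both limits now follow from the Riemann--Lebesgue lemma.
\end{proof}

\begin{theo}\label{t:cosserat}
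For every open set $A\subset\omega$, the functionals $\mathcal J_\e(\cdot,\cdot\,;A)$ $\Gamma$-converge as $\e\to0$, for strong $L^p$ convergence of the first variable and weak $L^p$ convergence of the second, to
\[
\mathcal J(u,\ob;A):=
\begin{cases}
\displaystyle2\int_A\QsW(x_\alpha;D_\alpha u\,|\,\ob)\,dx_\alpha&\text{if }u\in W^{1,p}(A;\R^3),\\
+\infty&\text{otherwise.}
\end{cases}
\]
\end{theo}

Only the restrictions to $A\times I$ and $A$ play a role, and we work with those. The theorem will follow from two lemmas, in which $u\in W^{1,p}(A;\R^3)$ and $\ob\in L^p(A;\R^3)$ are fixed.

\begin{lem}\label{l:lower}
Let $\e_n\to0$ and $u_n\in W^{1,p}(A\times I;\R^3)$. If $u_n\to u$ in $L^p(A\times I;\R^3)$ and $b_{\e_n}[u_n]\rightharpoonup\ob$ in $L^p(A;\R^3)$, then $\liminf_nJ_{\e_n}(u_n;A)\ge\mathcal J(u,\ob;A)$.
\end{lem}

\begin{lem}\label{l:upper}
There are Lipschitz maps $v_\e$, vanishing near $\partial A\times I$, such that $v_\e\to0$ uniformly, $b_\e[v_\e]\rightharpoonup\ob$ in $L^p(A;\R^3)$, and $\limsup_{\e\to0}J_\e(u+v_\e;A)\le\mathcal J(u,\ob;A)$.
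\end{lem}

Both proofs use the functions
\[
f(x;F):=W\big(x;(D_\alpha u(x_\alpha)|0)+F\big),\qquad e(y):=\QsW\big(y;D_\alpha u(y)\,|\,\ob(y)\big).
\]
Thus $J_\e(u+v;A)=\int_{A\times I}f(x;D^\e v)\,dx$, $b_\e[u+v]=b_\e[v]$, and $\mathcal J(u,\ob;A)=2\int_Ae$. The error made by freezing $x_\alpha$ at $y$ is measured by
\[
\rho_R(y,r):=\fint_{Q_r(y)\times I}\ \sup_{|F|\le R}|f(x_\alpha,x_3;F)-f(y,x_3;F)|\,dx .
\]
Call $y\in A$ \emph{regular} if it is a Lebesgue point of $e$, $\ob$ and $|D_\alpha u|^p$, and if $\rho_R(y,r)\to0$ as $r\to0$ for every $R$. By \eqref{growth}, the map $y\mapsto f(y,\cdot\,;\cdot)$ belongs to $L^1(A;L^1(I;C(B_R)))$ for each integer $R$. So, by (c), almost every point is regular.

\begin{proof}[Proof of Lemma \ref{l:lower}]
Passing to a subsequence, we may assume that the lower limit is a finite limit, and that the measures
\[
\mu_n(E):=\frac12\int_{E\times I}W(x;D^{\e_n}u_n)\,dx
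\]
converge weakly-$*$ on $A$ to some $\mu$. Let $m$ be the density of $\mu$, as in (b). Then $2\int_Am\le2\mu(A)\le\lim_nJ_{\e_n}(u_n;A)$. It is therefore enough to prove that $e(y)\le m(y)$ at each regular point $y$ where $m(y)$ exists and is finite.

Fix such a point and a number $\Lambda\ge3$. Below, $C$ may depend on $y$ but not on $\Lambda$, $r$ or $n$, and $\limsup_{r,n}$ stands for $\limsup_{r\to0}\limsup_{n\to\infty}$. Put $Q:=Q_r(y)$, $P:=Q\times I$ and $w_n:=u_n-u$. Since $\limsup_n\mu_n(\overline Q)\le\mu(\overline Q)$, we have
\begin{equation}\label{local}
\limsup_{r,n}\fint_Pf(x;D^{\e_n}w_n)\,dx\le m(y),\qquad
\limsup_{r,n}\fint_P|D^{\e_n}w_n|^p\,dx\le C .
\end{equation}
The second bound follows from the first, from \eqref{growth} and from the regularity of $y$.

Apply Lemma \ref{l:trunc} to $w_n$ on $P$. This gives $\lambda_n\in[1,\Lambda]$ and $v_n$, both depending on $r$. Set $E_n:=\{v_n\ne w_n\}$. For fixed $r$, the last term of \eqref{trunc} tends to zero, because $w_n\to0$ in measure. Hence
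\begin{equation}\label{bad}
\limsup_{r,n}\ \lambda_n^p\frac{|E_n|}{|P|}\le\frac C{\log\Lambda}.
\end{equation}

Let $z_n:=\fint_Qb_{\e_n}[v_n]$. Outside $E_n$, the gradients of $v_n$ and $w_n$ agree a.e.\ and $|D^{\e_n}v_n|\le4\Lambda$. On $E_n$ we have $f(y,x_3;D^{\e_n}v_n)\le C\lambda_n^p$. Since $f\ge0$, inequality \eqref{test} yields
\begin{equation}\label{key}
\begin{aligned}
\QsW(y;D_\alpha u(y)|z_n)&\le\fint_Pf(y,x_3;D^{\e_n}v_n)\,dx\\
&\le\fint_Pf(x;D^{\e_n}w_n)\,dx+\rho_{4\Lambda}(y,r)+C\lambda_n^p\frac{|E_n|}{|P|}.
\end{aligned}
\end{equation}
Moreover, by H\"older's inequality,
\[
\Big|z_n-\fint_Qb_{\e_n}[u_n]\Big|
\le\Big(\frac{|E_n|}{|P|}\Big)^{1/p'}\Big(\fint_P|D^{\e_n}w_n|^p\,dx\Big)^{1/p}+4\lambda_n\frac{|E_n|}{|P|}.
\]
As $n\to\infty$ and then $r\to0$, the average $\fint_Qb_{\e_n}[u_n]$ tends to $\ob(y)$. Using \eqref{local}, \eqref{bad} and $\lambda_n\ge1$, we find
\[
\limsup_{r,n}|z_n-\ob(y)|\le C(\log\Lambda)^{-1/p'}.
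\]
Now let $n\to\infty$ and then $r\to0$ in \eqref{key}. Since $\QsW(y;\cdot)$ is locally Lipschitz, we get $e(y)\le m(y)+C(\log\Lambda)^{-1/p'}$. It remains to let $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:upper}]
Fix $\delta>0$. At a regular point $y$, let $R$ be given by Proposition \ref{p:corrector} with $\oF=D_\alpha u(y)$ and $z=\ob(y)$. All small squares $Q=Q_r(y)$ satisfy
\[
\rho_R(y,r)\le\delta,\qquad\fint_Q\big(|e-e(y)|+|\ob-\ob(y)|\big)\,dx_\alpha\le\delta .
\]
On such a square, the maps of Proposition \ref{p:corrector} obey
\[
\limsup_{\e\to0}\int_{Q\times I}f(x;D^\e v_\e)\,dx\le2|Q|\big(e(y)+4\delta\big)\le2\int_Q(e+5\delta)\,dx_\alpha .
\]
By Vitali's theorem, select finitely many of these squares $Q_i$, with centers $y_i$ and disjoint closures contained in $A$, such that
\[
\int_{A\setminus\bigcup_iQ_i}\big(1+|D_\alpha u|^p+|\ob|\big)\,dx_\alpha\le\delta .
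\]
Let $v_\e^\delta$ be equal to the corresponding map on each $Q_i\times I$, and to zero elsewhere. As $\e\to0$, we have $v^\delta_\e\to0$ uniformly and $b_\e[v_\e^\delta]\rightharpoonup b^\delta:=\sum_i\ob(y_i)\chi_{Q_i}$. Furthermore, with $C$ independent of $\delta$,
\[
\|b^\delta-\ob\|_{L^1(A)}\le C\delta,\qquad\limsup_{\e\to0}J_\e(u+v_\e^\delta;A)\le\mathcal J(u,\ob;A)+C\delta .
\]

We finish with a diagonal argument. Take functions $\theta_k$, $k\ge1$, with $|\theta_k|\le1$, that span a dense subspace of $L^{p'}(A;\R^3)$. Put $\|b\|_*:=\sum_k2^{-k}|\int_Ab\cdot\theta_k|$. This norm is at most $\|b\|_{L^1}$, and it metrizes weak convergence on bounded subsets of $L^p$. Therefore
\[
\Delta(\delta,\e):=\|v_\e^\delta\|_\infty+\|b_\e[v_\e^\delta]-\ob\|_*+\big(J_\e(u+v_\e^\delta;A)-\mathcal J(u,\ob;A)\big)^+
\]
satisfies $\limsup_{\e\to0}\Delta(\delta,\e)\le C\delta$. Hence $\inf_\delta\Delta(\delta,\e)\to0$, and we can choose $\delta(\e)$ with $\Delta(\delta(\e),\e)\to0$. Set $v_\e:=v_\e^{\delta(\e)}$. By \eqref{growth}, $b_\e[v_\e]$ is bounded in $L^p$ as $\e\to0$, so it converges weakly to $\ob$.
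\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cosserat}]
If $\e_n\to0$, $u_n\to u$ in $L^p$ and $J_{\e_n}(u_n;A)$ is bounded, then \eqref{growth} gives $u\in W^{1,p}(A\times I;\R^3)$ and $D_3u=0$. The $\Gamma$-limit is thus $+\infty$ unless $u\in W^{1,p}(A;\R^3)$. In the latter case, Lemma \ref{l:lower} is the lower bound, and Lemma \ref{l:upper} provides the recovery family $(u+v_\e,b_\e[v_\e])$.
\end{proof}

\section{The classical membrane model by elimination of the Cosserat vector}

When no bending moment is applied, the relevant density is
\begin{multline*}
\underline W(y;\oF):=\inf\Big\{\fint_{Q'\times I}W(y,x_3;\oF+D_\alpha\varphi\,|\,LD_3\varphi)\,dx:\\
L>0,\ \varphi\in W^{1,p}(Q'\times I;\R^3),\ \varphi=0\text{ on }\partial Q'\times I\Big\}.
\end{multline*}

\begin{prop}\label{p:min}
We have $\underline W(y;\oF)=\min_{z\in\R^3}\QsW(y;\oF|z)$, and $\underline W$ is a Carath\'eodory function.
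\end{prop}

\begin{proof}
Take $Q=Q'$ and $\e=1/L$. Then \eqref{test} gives $\underline W\ge\inf_z\QsW$, and Proposition \ref{p:corrector} gives the opposite inequality. By Proposition \ref{p:density}, the infimum is attained at some $z$ with $|z|\le C(1+|\oF|)$, and it equals the infimum over $z\in\mathbb Q^3$. So $\underline W$ is continuous in $\oF$ and Borel in $y$.
\end{proof}

\begin{theo}\label{t:classical}
For every open set $A\subset\omega$, the functionals $J_\e(\cdot\,;A)$ $\Gamma$-converge as $\e\to0$, for strong $L^p$ convergence, to
\[
J(u;A):=
\begin{cases}
\displaystyle2\int_A\underline W(x_\alpha;D_\alpha u)\,dx_\alpha&\text{if }u\in W^{1,p}(A;\R^3),\\
+\infty&\text{otherwise.}
\end{cases}
\]
\end{theo}

\begin{proof}
Let $\e_n\to0$ and $u_n\to u$ with bounded energies. By \eqref{growth}, every subsequence has a further subsequence along which $b_{\e_n}[u_n]$ converges weakly in $L^p$. The lower bound then follows from Theorem \ref{t:cosserat} and $\QsW\ge\underline W$.

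For the upper bound, let $u\in W^{1,p}(A;\R^3)$ and enumerate $\mathbb Q^3$ as $z_1,z_2,\dots$ Let $\ob_N(y)$ be the first of $z_1,\dots,z_N$ at which $\QsW(y;D_\alpha u(y)|\cdot)$ is smallest. The function $\ob_N$ is measurable and bounded. By Propositions \ref{p:density} and \ref{p:min} and dominated convergence, $\mathcal J(u,\ob_N;A)\to J(u;A)$. Apply Lemma \ref{l:upper} to each pair $(u,\ob_N)$, and diagonalize as at the end of its proof.
\end{proof}

\begin{rem}
Theorem 2.3 of \cite{BF} also identifies the abstract density of a subsequential $\Gamma$-limit, and this is contained in the above. Suppose that a Carath\'eodory function $W_0$ represents such a limit on all open sets $A\subset\omega$. Testing with $u=\oF x_\alpha$ on small squares gives $W_0(\cdot\,;\oF)=\underline W(\cdot\,;\oF)$ a.e. By continuity in $\oF$, the null set can be chosen independently of $\oF$.
\end{rem}

\begin{rem}
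The recovery families in both theorems are equal to $u$ near $\partial A\times I$. Prescribing these lateral boundary values therefore does not change the limit energies. No regularity of $\partial A$ was used.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi, N. Fusco: \textit{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem{BB} J.-F. Babadjian, M. Ba\'ia: \textit{Multiscale nonconvex relaxation and application to thin films}, arXiv:math/0604567.

\bibitem{BF} J.-F. Babadjian, G. A. Francfort: \textit{Spatial heterogeneity in 3D-2D dimensional reduction}, ESAIM Control Optim. Calc. Var. \textbf{11} (2005), 139--160; arXiv:math/0604556.

\bibitem{BoF} M. Bocea, I. Fonseca: \textit{Equi-integrability results for 3D-2D dimension reduction problems}, ESAIM Control Optim. Calc. Var. \textbf{7} (2002), 443--470.

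\bibitem{BH} B. Bojarski, P. Haj{\l}asz: \textit{Pointwise inequalities for Sobolev functions and some applications}, Studia Math. \textbf{106} (1993), 77--92.

\bibitem{BFM} G. Bouchitt\'e, I. Fonseca, M. L. Mascarenhas: \textit{Bending moment in membrane theory}, J. Elasticity \textbf{73} (2003), 75--99.

\bibitem{BFF} A. Braides, I. Fonseca, G. Francfort: \textit{3D-2D asymptotic analysis for inhomogeneous thin films}, Indiana Univ. Math. J. \textbf{49} (2000), 1367--1404.

\bibitem{BZ} A. Braides, C. I. Zeppieri: \textit{A note on equi-integrability in dimension reduction problems}, Calc. Var. Partial Differential Equations \textbf{29} (2007), 231--238.

\bibitem{CY} L.-B. Chen, P.-F. Yao: \textit{On exponents of thickness in geometry rigidity inequality for shells}, arXiv:2503.18411.

\bibitem{Dac} B. Dacorogna: Direct methods in the calculus of variations, 2nd ed., Springer, New York, 2008.

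\bibitem{DMS} L. Diening, J. M\'alek, M. Steinhauer: \textit{On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications}, ESAIM Control Optim. Calc. Var. \textbf{14} (2008), 211--232.

\bibitem{EG} L. C. Evans, R. F. Gariepy: Measure theory and fine properties of functions, CRC Press, Boca Raton, 1992.

\bibitem{FM} I. Fonseca, S. M\"uller: \textit{Quasi-convex integrands and lower semicontinuity in $L^1$}, SIAM J. Math. Anal. \textbf{23} (1992), 1081--1098.

\bibitem{FMP} I. Fonseca, S. M\"uller, P. Pedregal: \textit{Analysis of concentration and oscillation effects generated by gradients}, SIAM J. Math. Anal. \textbf{29} (1998), 736--756.

\bibitem{JMZ} B. Jessen, J. Marcinkiewicz, A. Zygmund: \textit{Note on the differentiability of multiple integrals}, Fund. Math. \textbf{25} (1935), 217--234.

\bibitem{LR} H. Le Dret, A. Raoult: \textit{The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity}, J. Math. Pures Appl. \textbf{74} (1995), 549--578.

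\bibitem{Liu} F.-C. Liu: \textit{A Luzin type property of Sobolev functions}, Indiana Univ. Math. J. \textbf{26} (1977), 645--651.

\bibitem{St} E. M. Stein: Singular integrals and differentiability properties of functions, Princeton University Press, Princeton, 1970.

\end{thebibliography}
\end{document}
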